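\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\rca}{\mathsf{H}_{t,c}}
\newcommand{\clif}{\mathcal{C}}
\newcommand{\hc}{\mathsf{H}\clif_{t,c}}
\newcommand{\tama}{O_{t,c}}
\newcommand{\grZ}{Z^{\textup{gr}}}
\newcommand{\scasi}{\mathcal{S}}
\newcommand{\Diff}{\mathcal{D}}
\newcommand{\Vreg}{V_{\textup{reg}}}
\newcommand{\br}[2]{\llbracket #1,#2\rrbracket}

\title{The centre of the Dunkl total angular momentum algebra\\ via principal symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

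\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a finite real reflection group acting on a space $V$ of dimension at least three. The Dunkl total angular momentum algebra $\tama(V,W)$ is the graded centraliser of the copy of $\fosp(1|2)$ generated by the Dunkl--Dirac operator and the vector variable. A theorem of Calvert, De~Martino and Oste states that, for $t\neq0$ and every $c$, its graded centre is a polynomial ring in one element. This element is the Casimir if $(-1)_V\notin W$, and the Scasimir times $(-1)_V$ otherwise.

We give a short proof by computing the principal symbol of a central element. It uses no invariant theory, no generating set of $\tama(V,W)$ and no deformation to $c=0$.
\end{abstract}

\section{Introduction}

The Dirac operator on $\mathbb{R}^d$ and Clifford multiplication by the position vector generate the Lie superalgebra $\fosp(1|2)$. Both commute with total angular momentum, and this underlies the Howe dual pair $(\mathsf{Pin}(d),\fosp(1|2))$ (see \cite{Ho89} for the general theory). If the partial derivatives are replaced by the Dunkl operators \cite{Du89} of a reflection group $W$, the superalgebra survives \cite{OSS09}. Its partner becomes an associative algebra $\tama$, which lies in the tensor product of a rational Cherednik algebra and a Clifford algebra. De~Bie, Oste and Van der Jeugt \cite{DOV18} constructed explicit elements of $\tama$, and Oste \cite{Os21} determined generators.

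The graded centre of $\tama$ is the subject of the main theorem of Calvert, De~Martino and Oste \cite[Theorem 4.8]{CDMO}. (Numbering and comparisons refer to the arXiv version of July 2022.) Their argument first treats $c=0$, using the first fundamental theorems for $\mathsf{O}(d)$ and $\mathsf{SO}(d)$ on a supersymmetric algebra. It then replaces $\sqrt t$ by a formal variable, uses the generators from \cite{Os21} to identify an associated graded algebra with the undeformed one, and specialises the variable.

Here we prove the same statement (Theorem \ref{t:main}) directly, with $t$ and $c$ fixed throughout. Write a central element as a differential-reflection operator, and let $f(u,v)$ be the coefficient of $1\in W$ in its principal symbol. This is a Clifford-valued function of a position $u$ and a momentum $v$. The key observation is that, at a generic point $(u,v)$, the symbols of operators that supercommute with our element take \emph{every} vector of $V$ as a value, up to linear combinations. The two odd generators of $\fosp(1|2)$ give the plane of $u$ and $v$, and the cubic symmetries give its orthogonal complement. Hence $f$ is scalar. It is then easily seen to be rotation invariant, and the Gram--Schmidt process determines it up to a constant. The coefficient of $(-1)_V$ needs no separate analysis, because multiplication by the expected generator moves it to the coefficient of $1$.

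The outline of the argument is due to Feigin and Hakobyan \cite[Theorem 5]{FH15}, who treated the Dunkl angular momentum algebra of $S_n$, where there is no Clifford factor. They remove group elements from the top symbol, read a Poisson bracket off the coefficient of the identity, and induct on the degree. Calvert and De~Martino \cite[Section 2]{CDM22} extended this to all $W$, and Bellamy, Feigin and Hird \cite{BFH} study the centres of related algebras by associated graded methods. The symmetries we use are those of \cite{DOV18}, obtained through the projection of \cite{Os21}. What we add is the reduction to a scalar symbol and the treatment of $(-1)_V$. Beyond standard facts on symbols, the only result we quote is Theorem \ref{t:EG}, which gives the PBW basis and the Dunkl embedding.

Section \ref{s:prelim} fixes the notation and recalls principal symbols. Section \ref{s:tama} constructs the few elements of $\tama$ that are needed, and Section \ref{s:centre} determines the centre.

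\section{Preliminaries}\label{s:prelim}

\begin{definition}
In a $\mathbb{Z}_2$-graded algebra $A$, put $[a,b]=ab-ba$ and $\br{a}{b}=ab-(-1)^{|a||b|}ba$ for homogeneous $a,b$, and extend bilinearly. We say that $a$ and $b$ supercommute if $\br{a}{b}=0$. The \textbf{graded centre} $\grZ(A)$ is the subalgebra of elements that supercommute with all of $A$.
\end{definition}

\subsection{Rational Cherednik algebras}

Let $(V,B)$ be the complexification of a Euclidean space $V_0$ of dimension $d\geq3$. Let $y_1,\dots,y_d$ be an orthonormal basis of $V_0$, with dual basis $x_1,\dots,x_d$. Let $W\subset\mathsf{O}(V_0)$ be a finite reflection group, not necessarily irreducible or essential. We denote its positive roots by $\alpha>0$, their coroots by $\alpha^\vee$ and the reflections by $s_\alpha$. If $(-1)_V\in W$, then $(-1)_V$ is the longest element $w_0$. Fix $t\in\bbc^\times$ and a $W$-invariant complex function $c$ on the roots.

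\begin{definition}
The rational Cherednik algebra $\rca$ is generated by $V$, $V^*$ and $W$, subject to the relations of $T(V\oplus V^*)\rtimes W$ and to
\[
[x_i,x_j]=0=[y_i,y_j],\qquad
[y_j,x_i]=t\delta_{ij}-\sum_{\alpha>0}c(\alpha)\langle\alpha,y_j\rangle\langle x_i,\alpha^\vee\rangle s_\alpha .
\]
\end{definition}

Let $\Vreg$ be the complement of the reflecting hyperplanes and $\Diff(\Vreg)$ its algebra of algebraic differential operators. Write $\partial_j=\partial/\partial x_j$.

\begin{theorem}[{\cite{Du89}, \cite[Theorem 1.3 and Proposition 4.5]{EG02}}]\label{t:EG}
The monomials $x^\mu y^\nu w$, with $\mu,\nu\in\mathbb{Z}_{\geq0}^d$ and $w\in W$, form a basis of $\rca$. There is an injective homomorphism $\rca\to\Diff(\Vreg)\rtimes W$ given by $x_i\mapsto x_i$, $w\mapsto w$ and
\begin{equation}\label{e:dunkl}
y_j\mapsto t\partial_j-\sum_{\alpha>0}c(\alpha)\frac{\langle\alpha,y_j\rangle}{\alpha}(1-s_\alpha).
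\end{equation}
\end{theorem}

\subsection{Clifford algebras}

The Clifford algebra $\clif$ is generated by odd elements $\gamma(u)$, linear in $u\in V$, with $\br{\gamma(u)}{\gamma(v)}=2B(u,v)$. Put $e_i=\gamma(y_i)$. The ordered products $e_A$, for $A\subseteq\{1,\dots,d\}$, form a basis. The bracket $\br{e_i}{e_A}$ is $\pm2e_{A\setminus\{i\}}$ if $i\in A$ and is zero otherwise. So only scalars supercommute with all of $\gamma(V)$.

We set $\hc=\rca\otimes\clif$, with $\rca$ even. In particular, $W$ commutes with $\clif$.

\subsection{Principal symbols}

Let $\Diff=\Diff(\Vreg)\otimes\clif$. By Theorem \ref{t:EG} we may view $\hc$ inside $\Diff\rtimes W$, where every element is uniquely a sum $a=\sum_w a_w w$ with $a_w\in\Diff$. The \emph{order} of $a$ is the largest order of the $a_w$, and only $0$ has negative order. If $a$ has order at most $n$, we put
\[
\sigma_n(a)=\sum_{w\in W}\sigma_n(a_w)\,w ,
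\]
where $\sigma_n(a_w)$ is obtained from the terms of order $n$ by substituting $x_i\mapsto u_i$ and $\partial_i\mapsto v_i$. Thus $\sigma_n(a_w)$ is a $\clif$-valued function of $u=\sum u_iy_i$ and $v=\sum v_iy_i$, and $\sigma_n(a)=0$ exactly when $a$ has order less than $n$.

Symbols are multiplicative: $\sigma_{m+n}(ab)=\sigma_m(a)\sigma_n(b)$, with the rule $wf=w(f)w$, where $w(f)(u,v)=f(w^{-1}u,w^{-1}v)$. The basis element $x^\mu y^\nu e_Aw$ of $\hc$ has order $|\nu|$ and symbol $t^{|\nu|}u^\mu v^\nu e_Aw$. These symbols are linearly independent, so symbols of elements of $\hc$ have polynomial coefficients.

Put $L_{ij}=x_i\partial_j-x_j\partial_i$. If $a\in\Diff$ has order at most $n$ and $f=\sigma_n(a)$, the Leibniz rule gives
\begin{align}
\sigma_n([L_{ij},a])&=(u_i\partial_{u_j}-u_j\partial_{u_i}+v_i\partial_{v_j}-v_j\partial_{v_i})f,\label{e:rot}\\
\sigma_{n-1}\bigl([a,\textstyle\sum_i x_i^2]\bigr)&=2\textstyle\sum_i u_i\partial_{v_i}f.\label{e:shear}
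\end{align}

\subsection{The realisation of \texorpdfstring{$\fosp(1|2)$}{osp(1|2)}}

Consider the following elements of $\hc$:
\begin{gather*}
F^+=\frac1{\sqrt{2t}}\sum_i x_ie_i,\qquad F^-=\frac1{\sqrt{2t}}\sum_i y_ie_i,\\
E^+=\frac1{2t}\sum_i x_i^2,\qquad E^-=-\frac1{2t}\sum_i y_i^2,\qquad H=\frac1{2t}\sum_i(x_iy_i+y_ix_i).
\end{gather*}
By \eqref{e:dunkl}, $H$ equals $\sum_i x_i\partial_i$ plus a constant. Hence
\begin{equation}\label{e:weight}
[H,x^\mu y^\nu e_Aw]=(|\mu|-|\nu|)\,x^\mu y^\nu e_Aw .
\end{equation}
The Clifford relations and the symmetry $[y_j,x_i]=[y_i,x_j]$ give $(F^\pm)^2=\pm E^\pm$ and $\br{F^+}{F^-}=H$. Together with \eqref{e:weight}, this yields
\begin{equation}\label{e:osp}
[(F^\pm)^2,F^\mp]=[F^\pm,H]=\mp F^\pm .
\end{equation}
The five elements span a copy of $\fosp(1|2)$, which is generated by $F^\pm$.

\begin{definition}
The Scasimir and the Casimir are
\[
\scasi=[F^-,F^+]-\tfrac12,\qquad
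\Omega_\fosp=H^2+2(E^+E^-+E^-E^+)+[F^-,F^+].
\]
\end{definition}

The next statement is classical \cite{Le95,ABF97}. We check it in this normalisation.

\begin{proposition}\label{p:scasimir}
The element $\scasi$ anticommutes with $F^\pm$, and $\scasi^2=\Omega_\fosp+\frac14$.
\end{proposition}

\begin{proof}
By \eqref{e:osp}, $\scasi F^\pm+F^\pm\scasi=\mp[(F^\pm)^2,F^\mp]-F^\pm=0$. The elements $p=F^+F^-$ and $q=F^-F^+=H-p$ commute. Moving $E^+$ to either side in $qp=F^-E^+F^-$ gives $qp=p-E^+E^-=-q-E^-E^+$. Hence $(q-p)^2=H^2-4qp=\Omega_\fosp+(q-p)$, which is the second claim.
\end{proof}

The Scasimir has order one. Its symbol $\omega=\sigma_1(\scasi)$ satisfies
\begin{equation}\label{e:omega}
\omega=\tfrac12[\gamma(v),\gamma(u)],\qquad \omega^2=-Q,\qquad\text{where } Q=B(u,u)B(v,v)-B(u,v)^2 .
\end{equation}

\section{Centraliser algebra of \texorpdfstring{$\fosp(1|2)$}{osp(1|2)}}\label{s:tama}

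\begin{definition}
The Dunkl total angular momentum algebra $\tama=\tama(V,W)$ consists of the elements of $\hc$ that supercommute with $\fosp(1|2)$, or equivalently with $F^+$ and $F^-$.
\end{definition}

Write $D_\pm=\br{F^\pm}{\,\cdot\,}$ and $P=\textup{Id}-D_-D_+$. The operator $P$ and the first assertion below are from \cite[Section 2]{Os21}.

\begin{lemma}\label{l:P}
For every $a\in\clif$ we have $P(a)\in\tama$. Moreover,
\begin{equation}\label{e:P}
P(a)=-\frac12\sum_{i,j}\br{e_j}{\br{e_i}{a}}\,x_i\partial_j+b+\sum_{\alpha>0}b_\alpha s_\alpha
\end{equation}
for some $b,b_\alpha\in\Diff$ of order at most zero.
\end{lemma}

\begin{proof}
We have $D_\pm^2=\pm\ad E^\pm$ and $D_+D_-+D_-D_+=\ad H$, and all of these operators kill $a$. So $P(a)=a\pm D_\pm D_\mp a$ for either sign. By \eqref{e:osp},
\[
D_\pm P(a)=D_\pm a\pm[D_\pm^2,D_\mp]a=D_\pm a-D_\pm a=0 .
\]
To get \eqref{e:P}, apply $D_-$ to $D_+a=(2t)^{-1/2}\sum_i x_i\br{e_i}{a}$ and use \eqref{e:dunkl}.
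\end{proof}

We need two cases. For $i\neq j$, the total angular momentum $O_{ij}=-\frac t2P(e_ie_j)$ has the form
\begin{equation}\label{e:Oij}
O_{ij}=tL_{ij}+b+\sum_{\alpha>0}b_\alpha s_\alpha ,
\end{equation}
again with $b,b_\alpha$ of order at most zero. Next, fix $u,v,\eta\in V$ with $\eta$ orthogonal to $u$ and $v$, and let $a=\gamma(u)\gamma(v)\gamma(\eta)$. At this particular point $(u,v)$, the symbol of $P(a)$ takes the value
\begin{equation}\label{e:cubic}
\sigma_1(P(a))(u,v)=-\tfrac12\br{\gamma(v)}{\br{\gamma(u)}{a}}=-2Q(u,v)\,\gamma(\eta).
\end{equation}

\begin{lemma}\label{l:central}
Put $\bbs=\Omega_\fosp$ if $(-1)_V\notin W$, and $\bbs=\scasi w_0$ if $w_0=(-1)_V$. Then $\bbs\in\grZ(\tama)$.
\end{lemma}

\begin{proof}
Up to a constant, $\scasi$ is quadratic in $F^\pm$, so it commutes with $\tama$. It anticommutes with $F^\pm$, so $\Omega_\fosp=\scasi^2-\frac14$ lies in $\tama$ and is central there.

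Suppose that $w_0=(-1)_V$. By \eqref{e:weight}, elements of $\tama$ involve only monomials with $|\mu|=|\nu|$, and $w_0$ commutes with these. Also, $w_0$ anticommutes with $F^\pm$. So $\scasi w_0$ lies in $\tama$ and is central there.
\end{proof}

\section{Centre of \texorpdfstring{$\tama$}{O(t,c)}}\label{s:centre}

\begin{proposition}\label{p:symbol}
Let $z\in\grZ(\tama)$ have order at most $n$, where $n\geq0$, and write $\sigma_n(z)=\sum_w f_w w$. Then:
\begin{enumerate}
\item[(a)] $f_w=0$ unless $w=1$ or $w=(-1)_V$;
\item[(b)] $f_1=\kappa\,\omega^n$ for some $\kappa\in\bbc$, and $\kappa=0$ if $n$ is odd.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $m_{ij}=u_iv_j-u_jv_i$. By \eqref{e:Oij},
\[
0=\sigma_{n+1}([z,O_{ij}])=t\sum_w f_w\,\bigl(w(m_{ij})-m_{ij}\bigr)\,w .
\]
If $f_w\neq0$, then $w$ fixes every $m_{ij}$, so it acts trivially on $\bigwedge^2V$ and preserves every plane. As $d\geq3$, every line is an intersection of two planes. So $w$ is a scalar, and $w=\pm1$.

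(b) Write $z=\sum_w z_ww$ and $f=f_1=\sigma_n(z_1)$.

\smallskip
\emph{Step 1: $f$ is scalar-valued.} The element $z$ supercommutes with $F^\pm$ and with every $P(a)$. The symbols of these operators involve no group element other than $1$, so $f$ supercommutes with them at every point. Fix $(u,v)$ with $Q(u,v)\neq0$. The symbols of $F^+$ and $F^-$ show that $f(u,v)$ supercommutes with $\gamma(u)$ and $\gamma(v)$. By \eqref{e:cubic}, it also supercommutes with $\gamma(\eta)$ for all $\eta$ orthogonal to $u$ and $v$. These vectors span $V$, because $Q(u,v)\neq0$. Hence $f(u,v)$ is a scalar. Such points are dense, so the claim follows.

\smallskip
\emph{Step 2: $f$ is rotation invariant.} By \eqref{e:Oij}, the coefficient of $1\in W$ in the equation $[O_{ij},z]=0$ reads
\[
t[L_{ij},z_1]+[b,z_1]+\sum_{\alpha>0}\bigl(b_\alpha\,s_\alpha(z_{s_\alpha})-z_{s_\alpha}\,s_\alpha(b_\alpha)\bigr)=0 .
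\]
The second term has order less than $n$ by Step 1. So does the sum, by (a), since a reflection is not $\pm1$. Hence $\sigma_n([L_{ij},z_1])=0$. By \eqref{e:rot}, $f(gu,gv)=f(u,v)$ for all $g\in\mathsf{SO}(V_0)$.

\smallskip
\emph{Step 3: Gram--Schmidt.} As $z$ commutes with $H$, \eqref{e:weight} shows that $f$ is homogeneous of degree $n$ in each of $u$ and $v$. As $z$ commutes with the $W$-invariant function $E^+$, so does $z_1$. Then \eqref{e:shear} gives $f(u,v+\lambda u)=f(u,v)$ for all $\lambda$.

Let $u,v\in V_0$ be linearly independent, and let $v'$ be the component of $v$ orthogonal to $u$, so that $|u|\,|v'|=Q(u,v)^{1/2}$. Since $d\geq3$, the group $\mathsf{SO}(V_0)$ is transitive on orthonormal pairs. Therefore
\[
f(u,v)=f(u,v')=|u|^n|v'|^n f(y_1,y_2)=Q(u,v)^{n/2}f(y_1,y_2).
\]
Such pairs $(u,v)$ are Zariski dense in $V\times V$. If $n$ is even, $f$ is thus a multiple of $\omega^n=(-Q)^{n/2}$. If $n$ is odd, replacing $v$ by $-v$ changes the sign of the left-hand side only, so $f=0$.
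\end{proof}

\begin{theorem}\label{t:main}
For every $t\neq0$ and every $c$, we have $\grZ(\tama)=\bbc[\bbs]$, a polynomial ring in one variable. Here $\bbs=\Omega_\fosp$ if $(-1)_V\notin W$, and $\bbs=\scasi w_0$ if $w_0=(-1)_V$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:central}, $\bbc[\bbs]\subseteq\grZ(\tama)$. By \eqref{e:omega}, the powers of $\bbs$ have distinct orders, so they are linearly independent. Let $z\in\grZ(\tama)$ have order $n\geq0$. It suffices to show that $\sigma_n(z)$ is the symbol of a multiple of a power of $\bbs$. Subtracting that multiple lowers the order, and induction then gives $z\in\bbc[\bbs]$.

If $(-1)_V\notin W$, Proposition \ref{p:symbol} shows that $n$ is even and $\sigma_n(z)=\kappa\omega^n=\kappa\,\sigma_n(\Omega_\fosp^{n/2})$.

If $w_0=(-1)_V$, it shows that $\sigma_n(z)=\kappa\omega^n+f_{w_0}w_0$, with $\kappa=0$ for odd $n$. Since $w_0$ commutes with $\omega$, the central element $z\bbs$ has symbol
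\[
\sigma_{n+1}(z\bbs)=f_{w_0}\omega+\kappa\omega^{n+1}w_0 .
\]
Applying Proposition \ref{p:symbol}(b) to $z\bbs$ gives $f_{w_0}\omega=\kappa'\omega^{n+1}$, with $\kappa'=0$ for even $n$. We may cancel $\omega$, because $\omega^2$ is a nonzero scalar polynomial. Hence
\[
\sigma_n(z)=\omega^n(\kappa+\kappa'w_0)=(\kappa+\kappa')\,\omega^nw_0^n=(\kappa+\kappa')\,\sigma_n(\bbs^n).\qedhere
\]
\end{proof}

\begin{remark}
In general a centre can grow when a parameter is specialised, so a proof that passes through a generic algebra has to exclude exceptional parameter values. That question does not arise here. In \eqref{e:Oij} the parameter $c$ enters only through $b$ and the $b_\alpha$, and Step 2 discards these terms whatever they are.
\end{remark}

\end{document}
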